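\documentclass{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}
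\numberwithin{equation}{section}

\title[A short proof that the parity conjecture fails]{A short proof that the parity conjecture fails for\\ Quot and Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parity conjecture, Quot scheme, Hilbert scheme of points, tangent space}

\begin{document}

\begin{abstract}
Giovenzana, Giovenzana, Graffeo and Lella showed, with the help of a computer, that the parity conjecture for $\Quot_r^d\A^3$ fails for $r=1$, $d\geqslant12$ and for $r\geqslant2$, $d\geqslant8$. We prove both statements with a single short calculation by hand, valid in every characteristic other than two. We also observe that in characteristic two the conjecture is true.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about tangent spaces to $\Quot$-schemes of points on threefolds. For a quasi-projective variety $X$ and integers $r,d>0$, the points of $\Quot_r^dX$ are the quotients $\cO_X^{\oplus r}\twoheadrightarrow\cF$ of length $d$. The case $r=1$ is the Hilbert scheme $\Hilb^dX$. If $X$ is a smooth threefold, the quotients supported at $d$ distinct points form a smooth open subset of dimension $(r+2)d$. At other points the tangent space can be much larger, and one would like to know which jumps occur.

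\begin{convention}
The ground field $\kk$ is algebraically closed and, unless otherwise stated, of characteristic different from two; for instance $\kk=\mathbb C$. Threefolds are irreducible and quasi-projective.
\end{convention}

\subsection*{Parity conjecture}
Okounkov and Pandharipande predicted that on the Hilbert scheme the jumps are always even. This is true at monomial ideals \cite{MNOP}. Ramkumar and Sammartano \cite{RS} raised the question for every rank, as follows, and answered it positively for standard graded modules.

\begin{conjecture}[Parity conjecture]\label{conj}
If $X$ is a smooth threefold, then every $[\cF]\in\Quot_r^dX$ satisfies
\[
\dim\T_{[\cF]}\Quot_r^dX\equiv rd\pmod 2.
\]
\end{conjecture}

F.~Giovenzana, L.~Giovenzana, Graffeo and Lella disproved it, first for $r=1$ and $d\geqslant12$ \cite[Corollary 3.2]{GGGL1}, and then for $r\geqslant2$ and $d\geqslant8$ \cite[Theorem 1.7]{GGGL2}. Our aim is to give a simpler proof of their theorem, which we state in an explicit form.

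\begin{introtheorem}[Theorem \ref{thm:main}]\label{thmintro:main}
For every smooth threefold $X$, the scheme $\Quot_r^dX$ has a point with tangent space of dimension
\begin{itemize}
\item $(r+2)d+9$, whenever $r\geqslant1$ and $d\geqslant12$,
\item $(r+2)d+7$, whenever $r\geqslant2$ and $d\geqslant8$.
\end{itemize}
In particular, Conjecture \ref{conj} is false for all these pairs $(r,d)$.
\end{introtheorem}

The difficulty lies in the initial cases $(r,d)=(1,12)$ and $(2,8)$. In \cite{GGGL1} the first is treated with marked bases and a \textit{Macaulay2} computation. Section 3.1 of that paper remarks that the computer can be avoided, without giving the argument. In \cite{GGGL2} the second case is treated by constructing an unobstructed deformation of a monomial submodule and running another \textit{Macaulay2} computation on its generic fibre.

We treat the two cases together. For a suitable grading, the tangent vectors of degree at least $-1$ can be counted directly. For the others, we restrict to the twisted cubic $(x,y,z)=(t^3,t,1)$. Two obvious kinds of syzygy then become identities between polynomials in $t$, and comparing degrees leaves room for at most one more vector. Apart from standard homological algebra, the only result we quote is the description \eqref{eq:tangent} of the tangent space.

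The examples themselves are not new. We use the ideal
\begin{equation}\label{eq:I}
I=\big((x)+(y,z)^2\big)^2+(xz-y^3)\subset\kk[x,y,z]
\end{equation}
of \cite{GGGL1} and the module $((x,y)+I)/I$ of \cite[Section 1.3]{GGGL2}, whose tangent dimensions $45$ and $39$ were computed by machine in those papers. The grading comes from \cite[Example 12]{RS}, where the graded dimensions of the tangent space at $[I]$ are tabulated and the failure of parity is traced to degree $-2$. Studying a point through its tangents of negative degree is a well-known method, see \cite{Jel}. Larger $r$ and $d$ are reached as in \cite{GGGL2}, by adding redundant generators and reduced points; a formula from \cite{RS} lets us do both at once.

\subsection*{Characteristic two}
Our proof divides by $2$ exactly once. The following complement, which is not needed for Theorem \ref{thmintro:main}, shows that this cannot be avoided. It settles a case left open in \cite{GGGL1,GGGL2}.

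\begin{introtheorem}[Theorem \ref{thm:two}]\label{thmintro:two}
In characteristic two, Conjecture \ref{conj} is true for all $r$ and $d$.
\end{introtheorem}

\subsection*{Organisation of the content}
Section \ref{sec:parity} contains the proof of Theorem \ref{thmintro:main}. We make the common calculation in Section \ref{subsec:calculation}, deduce the initial cases in Section \ref{subsec:initial}, and pass to arbitrary rank and length in Section \ref{subsec:all}. Theorem \ref{thmintro:two} is proved in Section \ref{sec:two}.

\section{The counterexamples to the parity conjecture, by hand}\label{sec:parity}

We start by fixing notation. If $[\cF]\in\Quot_r^dX$ and $\cK$ is the kernel of $\cO_X^{\oplus r}\twoheadrightarrow\cF$, then by \cite[Theorem 6.4.9]{FGA}
\begin{equation}\label{eq:tangent}
\T_{[\cF]}\Quot_r^dX\cong\Hom_{\cO_X}(\cK,\cF).
\end{equation}

\begin{notation}
We grade $R=\kk[x,y,z]$ by $\deg x=2$ and $\deg y=\deg z=1$, so that
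\[
f=xz-y^3
\]
is homogeneous of degree $3$. The letter $\fa$ stands for either of the ideals $R$ and $(x,y)$, and we put
\[
J=(f)+\fa_{\geqslant4},\qquad M=\fa/J,\qquad H=\Hom_R(J,M)=\bigoplus_{j\in\mathbb Z}H_j,
\]
where $H_j$ consists of the maps sending $J_n$ to $M_{n+j}$ for all $n$.
\end{notation}

Thus $J_n=0$ for $n\leqslant2$, $J_3=\kk f$, and $M_n=0$ for $n\geqslant4$. Every monomial of $\fa_{\geqslant4}$ is divisible by a monomial of $\fa_4$, so $J$ is generated by $f$ and the monomials of $J_4=\fa_4$. For $\fa=R$, the ideal $J$ is the ideal $I$ in \eqref{eq:I}. For $\fa=(x,y)$, we have $J=I\cap(x,y)$ and $M\cong((x,y)+I)/I$.

The spaces $R_0,\ldots,R_4$ have dimensions $1,2,4,6,9$, and in degree $n$ the ideal $(x,y)$ misses only the monomial $z^n$. This gives the following dimensions.
\[
\begin{array}{c|cccc|c|c}
\fa & M_0 & M_1 & M_2 & M_3 & M & J_4\\ \hline
R & 1&2&4&5&12&9\\
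(x,y) & 0&1&3&4&8&8
\end{array}
\]

\subsection{One calculation for both examples}\label{subsec:calculation}
We determine $\dim H$, separating the degrees $j\geqslant-1$ from the degrees $j\leqslant-2$.

\begin{lemma}\label{lem:high}
The space $\bigoplus_{j\geqslant-1}H_j$ has dimension $44$ if $\fa=R$, and $31$ if $\fa=(x,y)$.
\end{lemma}

\begin{proof}
A $\kk$-linear map $\varphi\colon J\to M$ of degree $j\geqslant-1$ is $R$-linear if and only if $\varphi(wg)=w\varphi(g)$ for every variable $w$ and every non-zero homogeneous $g\in J$. Both sides lie in $M_{\geqslant4}=0$ unless $j=-1$ and $\deg(wg)=4$. So there are no conditions for $j\geqslant0$, and for $j=-1$ the only conditions are
\[
\varphi(yf)=y\varphi(f),\qquad\varphi(zf)=z\varphi(f).
\]
These prescribe $\varphi$ on two linearly independent elements of $J_4$ in terms of $\varphi(f)$. Hence $H_j=0$ for $j>0$, and
\[
H_0\cong M_3,\qquad H_{-1}\cong M_2\oplus M_3^{\oplus(\dim J_4-2)}.
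\]
The totals are $5+4+7\cdot5=44$ and $4+3+6\cdot4=31$.
\end{proof}

\begin{lemma}\label{lem:low}
The space $\bigoplus_{j\leqslant-2}H_j$ has dimension $1$ if $\fa=R$, and $0$ if $\fa=(x,y)$.
\end{lemma}

\begin{proof}
For $h\in R$, write $\overline h=h(t^3,t,1)\in\kk[t]$. As $\overline f=0$, this substitution is well defined on $M_n$ for $n\leqslant3$. On the monomial bases of $R_0$, $R_1$ and $R_2$ it reads
\begin{equation}\label{eq:bases}
1\mapsto1,\qquad(z,y)\mapsto(1,t),\qquad(z^2,yz,y^2,x)\mapsto(1,t,t^2,t^3).
\end{equation}
Let $\varphi\in H_j$ with $j\leqslant-2$. If $g\in J$ is homogeneous of degree at most $5$, then $\varphi(g)$ has degree at most $3$, so we may put $\psi(g)=\overline{\varphi(g)}$. The map $\psi$ is $\kk$-linear in each degree, and:
\begin{itemize}
\item[(a)] $\psi(hg)=\overline h\,\psi(g)$ for homogeneous $h\in R$ and $g\in J$ with $\deg(hg)\leqslant5$;
\item[(b)] if $\deg g\leqslant4$, then $\deg_t\psi(g)\leqslant3$, and $\psi(g)=0$ implies $\varphi(g)=0$, by \eqref{eq:bases};
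\item[(c)] if $\fa=(x,y)$, then $t$ divides $\psi(g)$.
\end{itemize}

\smallskip
\noindent\underline{Monomials of $J_4$ without $x$.} By (a), the syzygies $z\cdot(ym)=y\cdot(zm)$ give
\[
\psi(y^4)=t\,\psi(y^3z)=t^2\psi(y^2z^2)=t^3\psi(yz^3),
\]
and also $\psi(yz^3)=t\,\psi(z^4)$ if $\fa=R$. Together with (c), this shows that in both cases $t^4$ divides $\psi(y^4)$. So $\psi(y^4)=0$ by (b), and $\psi$ vanishes on all these monomials.

\smallskip
\noindent\underline{Monomials of $J_4$ with $x$.} For $m\in\{z^2,yz,y^2,x\}$, the syzygy $z\cdot(xm)=m\cdot f+y\cdot(y^2m)$ gives
\[
\psi(xm)=\overline m\,\psi(f)+t\,\psi(y^2m).
\]
For $m\neq x$ the last term is zero by the previous step. In particular $\psi(xy^2)=t^2\psi(f)$, and the case $m=x$ becomes
\begin{equation}\label{eq:key}
\psi(x^2)=2t^3\,\psi(f).
\end{equation}

\smallskip
\noindent\underline{Conclusion.} Since $2\neq0$, equation \eqref{eq:key} and (b) force $\psi(f)$ to be a constant. If this constant is zero, then $\psi$ kills $f$ and all monomials of $J_4$, so $\varphi=0$ by (b). Therefore $\varphi\mapsto\psi(f)$ embeds $H_j$ in $\kk$.

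The constant is zero if $\fa=(x,y)$, by (c). It is also zero if $j\leqslant-3$, because then $\deg_t\psi(x^2)\leqslant1$ by \eqref{eq:bases}. There remains the case $\fa=R$, $j=-2$. Here the map $g\mapsto\partial g/\partial x \bmod J$ is $R$-linear on $J$ by the Leibniz rule and sends $f$ to $z\neq0$, so $\dim H_{-2}=1$.
\end{proof}

\subsection{The initial cases}\label{subsec:initial}
By the two lemmas, $\dim H=45$ for $\fa=R$ and $\dim H=31$ for $\fa=(x,y)$. In the second case we still have to account for the Koszul relation between $x$ and $y$.

\begin{proposition}\label{prop:initial}
For $\fa=R$, the quotient $R\twoheadrightarrow M$ is a point of $\Hilb^{12}\A^3$ with tangent space of dimension $45$. For $\fa=(x,y)$, the quotient $R^{\oplus2}\twoheadrightarrow M$, $(a,b)\mapsto ax+by$, is a point of $\Quot_2^8\A^3$ with tangent space of dimension $39$.
\end{proposition}

\begin{proof}
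By \eqref{eq:tangent}, the first tangent space is $H$. The second is $\Hom_R(K,M)$, where
\[
K=\{(a,b)\in R^{\oplus2}\mid ax+by\in J\}.
\]
With $\kappa=(y,-x)$ we have $K/R\kappa\cong J$, whence an exact sequence of $R$-modules
\[
0\longrightarrow H\longrightarrow\Hom_R(K,M)\xrightarrow{\ \rho\,\mapsto\,\rho(\kappa)\ }M.
\]
For a derivation $D$ of $R$, define $\rho_D\colon K\to M$ by $\rho_D(a,b)=xD(a)+yD(b)\bmod J$. This map is $R$-linear, since $\rho_D(ha,hb)-h\rho_D(a,b)$ is the class of $D(h)(ax+by)\in J$. For $D=\partial/\partial y$ and $D=-\partial/\partial x$, it sends $\kappa$ to the generators $x$ and $y$ of $M$. So the last arrow is surjective, and $\dim\Hom_R(K,M)=31+8=39$.
\end{proof}

\subsection{Arbitrary rank and length}\label{subsec:all}
For a sheaf $\cF$ of finite length on a smooth threefold $X$, put
\[
\delta(\cF)=\dim\Ext^1(\cF,\cF)-\dim\Hom(\cF,\cF).
\]
We use three standard facts, which hold in any characteristic.
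\begin{itemize}
\item[(i)] Every $[\cF]\in\Quot_r^dX$ satisfies $\dim\T_{[\cF]}\Quot_r^dX=rd+\delta(\cF)$. As in the proof of \cite[Theorem 10]{RS}, this follows from \eqref{eq:tangent} and the exact sequence
\[
0\to\Hom(\cF,\cF)\to H^0(\cF)^{\oplus r}\to\Hom(\cK,\cF)\to\Ext^1(\cF,\cF)\to H^1(\cF)^{\oplus r}=0.
\]
\item[(ii)] The number $\delta$ is additive on direct sums of sheaves with disjoint supports. For a reduced point $p$ we have $\Ext^1(\cO_p,\cO_p)\cong\T_pX$, so $\delta(\cO_p)=3-1=2$.
\item[(iii)] For any closed point $p\in X$, finite-length sheaves supported at $p$ are equivalent to finite-length modules over $\widehat\cO_{X,p}\cong\kk[[x,y,z]]$, hence to finite-length $R$-modules supported at the origin. The equivalence preserves the length and the minimal number of generators. It also preserves $\delta$, as these categories are closed under extensions.
\end{itemize}

We can now prove Theorem \ref{thmintro:main}.

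\begin{theorem}\label{thm:main}
Let $X$ be a smooth threefold. Then $\Quot_r^dX$ has a point with tangent space of dimension $(r+2)d+9$ if $r\geqslant1$ and $d\geqslant12$, and one with tangent space of dimension $(r+2)d+7$ if $r\geqslant2$ and $d\geqslant8$. In particular, Conjecture \ref{conj} is false in both ranges.
\end{theorem}

\begin{proof}
Take $\fa=R$ in the first case and $\fa=(x,y)$ in the second, so that $M$ is generated by at most $r$ elements and has length $\ell\leqslant d$. By Proposition \ref{prop:initial} and (i), we have respectively
\[
\delta(M)=45-12=2\ell+9\qquad\text{and}\qquad\delta(M)=39-16=2\ell+7.
\]
Using (iii), regard $M$ as a sheaf $\cM$ supported at a point of $X$. Choose $d-\ell$ further distinct points $p_i\in X$ and set
\[
\cF=\cM\oplus\cO_{p_1}\oplus\cdots\oplus\cO_{p_{d-\ell}}.
\]
Each summand is a quotient of $\cO_X^{\oplus r}$, and the resulting map $\cO_X^{\oplus r}\to\cF$ is surjective on every stalk. Thus $[\cF]\in\Quot_r^dX$. By (i) and (ii), its tangent space has dimension $rd+\delta(M)+2(d-\ell)$, which is the stated number. It differs from $rd$ by an odd integer.
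\end{proof}

\section{A remark on characteristic two}\label{sec:two}

The hypothesis on the characteristic was used only to cancel the factor $2$ in \eqref{eq:key}. We end by showing that it is necessary, which is Theorem \ref{thmintro:two}. The bilinear form below is the Hessian of the potential $\tr(P_1[P_2,P_3])$, which is known to present $\Quot_r^d\A^3$ as a critical locus \cite{BR}. Over $\mathbb C$, the relation between its rank and the tangent space to the Hilbert scheme is spelled out in \cite[Proposition 3.1]{Jiang}. All we add is that in characteristic two this form is alternating.

\begin{theorem}\label{thm:two}
If $\kk$ has characteristic two, then Conjecture \ref{conj} is true for all $r$ and $d$.
\end{theorem}

\begin{proof}
By (i)--(iii), it is enough to show that $\delta(V)$ is even for every $R$-module $V$ of finite length $d$. Let $P_1,P_2,P_3\in\End_\kk V$ be the actions of $x,y,z$. A self-extension of $V$ is given by three commuting block matrices $\left(\begin{smallmatrix}P_i&A_i\\0&P_i\end{smallmatrix}\right)$, that is, by an element of
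\[
Z=\big\{A\in(\End_\kk V)^{\oplus3}\ \big|\ [P_i,A_j]=[P_j,A_i]\text{ for all }i,j\big\}.
\]
The space $\Ext^1_R(V,V)$ is the quotient of $Z$ by the subspace of triples $([P_i,C])_i$ with $C\in\End_\kk V$. This subspace has dimension $d^2-\dim\Hom_R(V,V)$, so $\delta(V)=\dim Z-d^2$.

Consider on $(\End_\kk V)^{\oplus3}$ the bilinear form
\[
\beta(A,B)=\sum_{(i,j,l)}\tr\Big(\big([P_i,A_j]-[P_j,A_i]\big)B_l\Big),
\]
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. The trace pairing is non-degenerate, so $\beta(A,-)=0$ if and only if $A\in Z$. The identity $\tr([P,Q]S)=\tr(P[Q,S])$ gives
\[
\beta(A,A)=2\sum_{(i,j,l)}\tr\big(P_i[A_j,A_l]\big)=0.
\]
Thus $\beta$ is alternating, its rank is even, and so is $\delta(V)=2d^2-\operatorname{rank}\beta$.
\end{proof}

\end{document}
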